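\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Orth}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title[Free algebras with poles on arbitrary arrangements]{Free algebras of modular forms with poles on arbitrary hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F55, 14J28, 32S22}
\keywords{Orthogonal modular forms, Hyperplane arrangements, Elliptic K3 surfaces, Hirzebruch--Mumford volume}

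\begin{abstract}
We determine the dimensions $l\geq 3$ in which the discriminant kernel of an even lattice of signature $(l,2)$ can have a free algebra of modular forms with poles on a hyperplane arrangement. With no condition on the arrangement, these are exactly the dimensions $l\leq 15$. The maximum is attained by $2U\oplus D_{13}$, with an arrangement that violates the Looijenga condition. Our construction also yields all $17$ free algebras predicted by Wang and Williams. For arbitrary finite-index subgroups of integral orthogonal groups we prove the bound $l\leq 25$.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

\subsection{Free algebras attached to root lattices}
Period maps often identify a moduli space with the complement of finitely many Heegner divisors in an orthogonal modular variety. The coordinate ring of such a complement consists of meromorphic modular forms, and one would like to know when it is a polynomial ring.

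Let $M$ be an even lattice of signature $(l,2)$ with $l\geq 3$, and let $\Gamma$ have finite index in $\Orth^+(M)$. A \emph{hyperplane arrangement} $\cH$ is a finite union of $\Gamma$-orbits of hyperplanes $v^\perp$, where $v$ lies in the dual lattice $M'$ and has positive norm $v^2=(v,v)$. Let $M_*^!(\Gamma,\cH)$ be the algebra of meromorphic modular forms of integral weight and trivial character which are holomorphic outside $\cH$. We call it \emph{free} if it is a polynomial algebra on forms of positive weight.

For empty $\cH$, freeness forces $l\leq 10$ by a theorem of Vinberg and Shvartsman \cite{VS17}. Looijenga's work on triangle singularities \cite{Loo84} gives examples with poles up to dimension $12$. Wang and Williams \cite[Theorem 1.2]{WW21} constructed $147$ free algebras, of dimension up to $13$, for the discriminant kernels $\tO^+(2U\oplus L)$ of root lattices $L$. In their appendix they predicted $17$ more. Their method rests on the \emph{Looijenga condition} \cite{Loo03}, a restriction on the intersections of the hyperplanes which implies Koecher's principle. We do not assume this condition anywhere.

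Let $L=L_0\oplus L_1$, where $L_1$ is an irreducible root lattice and $L_0\neq 0$ is a direct sum of lattices $A_m$ $(m\geq 1)$ and $D_m$ $(m\geq 5)$. Let $N$ be the sum of the numbers $m+1$ for the components $A_m$ and $m$ for the components $D_m$ of $L_0$. For $\gamma\in L'/L$ let $\delta_L(\gamma)$ be the least norm of a vector in $\gamma$. Write $H(a,\gamma)$ for the union of the $v^\perp$ with $v$ primitive in $2U\oplus L'$, of class $\gamma$ and norm $2a$. Extending the definition in \cite{WW21}, we put
$$
\cH_L=\cH_{L,0}\cup\cH_{L,1},\qquad \cH_{L,0}=\bigcup_u H(u^2/2,u),\qquad \cH_{L,1}=\bigcup_{\delta_L(\gamma)>2}H(\delta_L(\gamma)/2-1,\gamma),
$$
where $u$ runs through the shortest nonzero vectors in the dual of each component of $L_0$.

\begin{theorem}\label{MTH1}
Suppose that $N\leq 6$ and $L_1\in\{D_4,D_5,E_6,E_7\}$, or that $N\leq 5$ and $L_1=E_8$. Then $M_*^!(\tO^+(2U\oplus L),\cH_L)$ is free.
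\end{theorem}

The weights are given in Theorem \ref{th:precise}. They confirm all $17$ predictions of \cite{WW21}. The lattices $D_6\oplus E_7$ and $D_5\oplus E_8$ give dimension $15$. In the second case $M\cong 2U\oplus D_{13}$, and the weights are
$$
2,\ 3,\ 4,\ 4,\ 5,\ 5,\ 6,\ 6,\ 7,\ 7,\ 8,\ 8,\ 9,\ 10,\ 11,\ 12.
$$
Here $\cH_L$ is given by the vectors of norm one in the odd unimodular lattice $2U\oplus\ZZ^5\oplus E_8$. Fifteen of its hyperplanes meet in a point of the symmetric domain, so the Looijenga condition fails.

Some cases of Theorem \ref{MTH1} are known. Besides those in \cite{WW21}, the cases $A_1\oplus E_8$, $A_2\oplus E_8$ and $A_2\oplus E_7$ correspond to the triangle singularities $E_{13}$, $E_{14}$ and $Z_{13}$ of \cite{Loo84}. Our generators are Weierstrass coefficients of elliptic K3 surfaces. The use of period maps to obtain free algebras goes back to \cite{Loo84,Vin10}; see \cite{HU14,Nag21,CMW26,MN26} for related families of smaller dimension.

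\subsection{The largest dimension}
Our main theorem says that Theorem \ref{MTH1} reaches the largest possible dimension.

\begin{theorem}\label{MTH2}
Let $l\geq 3$. There exist an even lattice $M$ of signature $(l,2)$ and a hyperplane arrangement $\cH$ such that $M_*^!(\tO^+(M),\cH)$ is free if and only if $l\leq 15$.
\end{theorem}

The difficulty is that $\cH$ is arbitrary, so any locus which obstructs freeness might lie inside it. We play three constraints against each other. First, freeness makes the cone over the arrangement complement smooth. The lattice $E_8(2)$ and the Coxeter--Todd lattice, familiar from symplectic automorphisms of K3 surfaces (see \cite{GS07}), produce singular loci, and these force certain hyperplanes into $\cH$. Second, a hyperplane of large norm in $\cH$ produces more meromorphic Poincar\'e series than a polynomial algebra can contain. These two arguments leave three lattices, all with $l=16$. We exclude them by comparing the Jacobian of the generators, as in \cite{Wan21,WW21}, with quasi pullbacks of the Borcherds form $\Phi_{12}$.

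Volume estimates have been applied to holomorphic free algebras in \cite{Stu22,MO25,LW26}. The use of orthogonal complements with few roots is borrowed from \cite{GHS07b}.

The same tools settle the $D_m$-tower, whose members with $m\leq 11$ were treated in \cite{WW21}. They also give a bound for all groups.

\begin{theorem}\label{MTH3}
Let $m\geq 4$. The group $\tO^+(2U\oplus D_m)$ has a free algebra for some hyperplane arrangement if and only if $m\leq 11$ or $m=13$.
\end{theorem}

\begin{theorem}\label{MTH4}
If $M_*^!(\Gamma,\cH)$ is free for some finite-index subgroup $\Gamma$ of $\Orth^+(M)$, then $l\leq 25$.
\end{theorem}

We do not know whether $25$ can be lowered to $15$ in Theorem \ref{MTH4}, and we do not classify the free algebras of dimension at most $15$.

\subsection{The structure of this paper}
In \S\ref{sec:necessary} we derive necessary conditions for freeness. Theorem \ref{MTH1} is proved in \S\ref{sec:K3}. The volume estimates occupy \S\ref{sec:volume}, and in \S\ref{sec:bound} we prove Theorems \ref{MTH2}, \ref{MTH3} and \ref{MTH4}.

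\section{Necessary conditions for freeness}\label{sec:necessary}

In this section we collect the consequences of freeness that hold for every arrangement.

\subsection{The arrangement complement}
We write $n=l+2$, $M_p=M\otimes\ZZ_p$, $D_M=M'/M$ and $\Delta=|D_M|$. The minimal number of generators of $D_M$ is $\rho(M)$. A \emph{root} is a lattice vector of norm $2$. A primitive vector $v\in M'$ is \emph{polar} if $v^\perp$ belongs to $\cH$. We use the following standard facts.
\begin{itemize}
\item An indefinite even lattice of rank at least $\rho+3$ splits $U$. If $M$ splits $U$, then it is unique in its genus and $\Orth(M)\to\Orth(D_M)$ is onto \cite[1.13.5, 1.14.2]{Nik79}.
\item If $M$ splits $2U$, then primitive vectors of $M'$ with the same norm and class are equivalent under $\tO^+(M)$. This is the Eichler criterion \cite[Proposition 3.3]{GHS09}.
\item The reflections in $\tO^+(M)$ are exactly the reflections in roots of $M$.
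\end{itemize}

Let $\cA$ be the affine cone over the symmetric domain of $M$. Put $Y=\cA/\Gamma$ and $Y^\circ=(\cA-\cH)/\Gamma$. By \cite{BB66}, $Y$ is open in the normal affine variety $\operatorname{Spec}M_*(\Gamma)$, where $M_*(\Gamma)$ is the algebra of holomorphic forms. Its complement has codimension at least two, so meromorphic modular forms are rational functions. Thus $M_*^!(\Gamma,\cH)$ is the ring of regular functions on $Y^\circ$.

\begin{lemma}\label{lem:open}
If $M_*^!(\Gamma,\cH)$ is free, then its generators embed $Y^\circ$ as an open subset of $\CC^{l+1}$.
\end{lemma}
\begin{proof}
A quasi-affine variety is open in the spectrum of its ring of regular functions.
\end{proof}

\begin{lemma}\label{lem:singular}
Suppose that $M_*^!(\tO^+(M),\cH)$ is free. Let $K\subset M$ be a primitive positive definite sublattice of rank less than $l$, without roots, whose discriminant kernel $\tO(K)$ is nontrivial. Then $K\otimes\QQ$ contains a polar vector.
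\end{lemma}
\begin{proof}
Otherwise a very general point $Z\in\cA\cap K^\perp$ lies outside $\cH$. Its stabilizer acts trivially on $K^\perp$, and it is nontrivial because it contains $\tO(K)$. Since $Y^\circ$ is smooth, the Chevalley--Shephard--Todd theorem shows that the stabilizer contains a reflection. Hence $K$ contains a root.
\end{proof}

\subsection{Degrees of Heegner divisors}
Suppose that $M_*^!(\Gamma,\cH)$ is free, with weights $k_0,\dots,k_l$. By Lemma \ref{lem:open}, an orbit of hyperplanes outside $\cH$ is cut out on $Y^\circ$ by an irreducible homogeneous polynomial. On $\cA$ this polynomial vanishes to order two if the hyperplanes are mirrors of reflections in $\Gamma$, and to order one otherwise. The \emph{degree} of the orbit is the weight of the polynomial divided by this order. Orbits in $\cH$ are given degree zero, and we extend the degree linearly.

The units of a polynomial ring are constant. Therefore, if a modular form with a character of finite order has its divisor supported on hyperplanes, then its weight is the degree of its divisor. The Jacobian of the generators has weight $l+\sum k_i$. By Lemma \ref{lem:open}, its divisor outside $\cH$ is the ramification divisor of $\cA\to Y$. The reduced sum of all mirrors therefore has degree
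\begin{equation}\label{eq:w}
w=l+\sum_{i=0}^l k_i\geq 2l+1.
\end{equation}

Now let $\Gamma=\tO^+(M)$. For a union $\gamma$ of cosets of $M$ in $M'$ and for $\nu>0$, put
$$
d(\nu,\gamma)=\deg\sum_{v\in\gamma,\ v^2=\nu}v^\perp .
$$
Every mirror occurs an even number of times in this sum, so $d(\nu,\gamma)$ is a non-negative integer. We have $d(\nu,\gamma)=d(\nu,-\gamma)$ and $d(2,0)=2w$.

\begin{lemma}\label{lem:pullback}
Let $\widetilde M\supseteq M$ be an even overlattice. Let $R$ be an even positive definite lattice of rank $26-l$ with $r(R)$ roots, and fix an isometry $D_R\cong D_{\widetilde M}(-1)$. If $[x]$ denotes the coset of $\widetilde M$ matched with $x\in R'$, then
$$
24+r(R)=\sum_{x\in R',\ x^2<2}d(2-x^2,[x]).
$$
In particular $2w\leq 24+r(R)$.
\end{lemma}
\begin{proof}
Glue $\widetilde M$ and $R$ to the even unimodular lattice $II_{26,2}$. The form $\Phi_{12}$ has weight $12$ and vanishes exactly on the mirrors of the roots, with multiplicity one. Its quasi pullback to $\widetilde M$ has weight $12+r(R)/2$ \cite{BKPS98}. Twice its divisor is the sum of the $v^\perp$ over all roots $(v,x)\in\widetilde M'\oplus R'$ of $II_{26,2}$ with $v^2>0$. Now take degrees.
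\end{proof}

\section{Free algebras and elliptic K3 surfaces}\label{sec:K3}

In this section we prove Theorem \ref{MTH1}. We build an affine space of Weierstrass equations, show that its period map is an open immersion outside codimension two, and determine the divisors that this map misses.

\subsection{A precise statement of Theorem \ref{MTH1}}
Embed each $L_i$ primitively in $E_8$ and let $R_i$ be its orthogonal complement. These complements are root lattices, listed in Tables \ref{tab:0} and \ref{tab:1}. Put $R=R_0\oplus R_1$, $M=2U\oplus L$, $\Gamma=\tO^+(M)$ and $h=6-N$. The last column of Table \ref{tab:0} is used in \S\ref{subsec:arr}.

\begin{table}[ht]
\caption{The lattices $L_0$}\label{tab:0}
\[
\begin{array}{|c|c|c|c|c|}
\hline
N&L_0&R_0&\text{weights}&\text{missed enlargements (norms)}\\ \hline
2&A_1&E_7&2&E_8\ (1/2)\\
3&A_2&E_6&1,3&E_7\ (2/3)\\
4&A_3&D_5&1,2,4&E_6\ (3/4)\\
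4&2A_1&D_6&2,2&E_7\ (1/2,\ \text{two ways})\\
5&A_4&A_4&1,2,3,5&D_5\ (4/5)\\
5&A_1\oplus A_2&A_5&1,2,3&E_6\ (1/2),\ D_6\ (2/3)\\
5&D_5&A_3&1,2,3,4,5&D_4\ (1)\\ \hline
6&A_5&A_1\oplus A_2&1,2,3,4,6&A_4\ (5/6)\\
6&D_6&2A_1&2,2,4,4,6,6&A_3\ (1)\\
6&3A_1&A_1\oplus D_4&2,2,2&D_6\ (1/2,\ \text{three ways})\\
6&A_1\oplus A_3&A_1\oplus A_3&1,2,2,4&D_5\ (1/2),\ A_5\ (3/4)\\
6&2A_2&2A_2&1,1,3,3&A_5\ (2/3,\ \text{two ways})\\ \hline
\end{array}
\]
\end{table}

\begin{table}[ht]
\caption{The lattices $L_1$}\label{tab:1}
\[
\begin{array}{|c|c|c|}
\hline
L_1&R_1&\text{weights}\\ \hline
D_4&D_4&2+h,\ 2+h,\ 4+h,\ 6+h,\ 6+2h\\
D_5&A_3&1+h,\ 2+h,\ 4+h,\ 6+h,\ 4+2h,\ 6+2h\\
E_6&A_2&1+h,\ 4+h,\ 6+h,\ 3+2h,\ 4+2h,\ 6+2h,\ 6+3h\\
E_7&A_1&4+h,\ 6+h,\ 2+2h,\ 4+2h,\ 6+2h,\ 4+3h,\ 6+3h,\ 6+4h\\
E_8&0&4+jh\ (1\leq j\leq 4),\quad 6+jh\ (1\leq j\leq 6)\\ \hline
\end{array}
\]
\end{table}

\begin{theorem}\label{th:precise}
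For $L$ as in Theorem \ref{MTH1}, the algebra $M_*^!(\Gamma,\cH_L)$ is freely generated in weights $4$ and $6$ together with the weights in Tables \ref{tab:0} and \ref{tab:1}. When $L_1=E_8$, one weight equal to $h$ is deleted from the combined list.
\end{theorem}

\subsection{The parameter space}
Consider the equations
\begin{equation}\label{eq:W}
y^2=f(x)=x^3+a(t)x^2+b(t)x+c(t),\qquad \omega=dx\wedge dt/y,
\end{equation}
where $a,b,c$ have degrees at most $4,8,12$ and coefficients $a_j,b_j,c_j$. We attach the components of $R_0$ to the points $t=0$ and, if $N=6$, $t=1$. If $R_1\neq0$ we attach it to $t=\infty$. These are the \emph{marked points}.

At a marked point of type $Q$ we impose the conditions of Table \ref{tab:Tate}, which may involve auxiliary parameters $\alpha,\beta$. The table is written for $t=0$. At $1$ we use the coordinate $t-1$, and at $\infty$ we use $(1/t,x/t^4,y/t^6)$.

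\begin{table}[ht]
\caption{Local normal forms}\label{tab:Tate}
\[
\begin{array}{|c|c|c|c|c|}
\hline
Q&a&b&c&e\\ \hline
A_1&O(1)&O(t)&O(t^2)&1\\
A_2&\alpha^2+O(t)&2\alpha\beta t+O(t^2)&\beta^2t^2+O(t^3)&1\\
A_3&\alpha^2+O(t)&O(t^2)&O(t^4)&2\\
A_4&\alpha^2+O(t)&2\alpha\beta t^2+O(t^3)&\beta^2t^4+O(t^5)&2\\
A_5&\alpha^2+O(t)&O(t^3)&O(t^6)&3\\
D_4&(\alpha+\beta)t+O(t^2)&\alpha\beta t^2+O(t^3)&O(t^4)&2\\
D_5&\alpha t+O(t^2)&O(t^3)&\beta^2t^4+O(t^5)&2\\
D_6&\alpha t+O(t^2)&O(t^3)&O(t^6)&3\\
E_6&O(t^2)&O(t^3)&\alpha^2t^4+O(t^5)&2\\
E_7&O(t^2)&\alpha t^3+O(t^4)&O(t^5)&2\\ \hline
\end{array}
\]
\end{table}

Each normal form is preserved by $x\mapsto x+O(t^e)$, with a change of $\beta$ in types $A_2$ and $A_4$. The table records the output of Tate's algorithm \cite{Tat75}, in the following sense. Suppose that the components of a fibre which miss the zero section have Dynkin diagram $Q$. Then a translation of $x$ gives the stated form, and $\alpha\neq0$ unless $Q$ is $A_1$ or $A_2$. Up to $x\mapsto x+O(t^e)$, the choices of the translation and of $\alpha,\beta$ correspond bijectively to the labellings of these components by the simple roots of $Q$. Indeed, for $D_4$ one orders the three roots of Tate's cubic, for $D_6$ one chooses a root of Tate's quadratic, for $A_1$ and $E_7$ there is no choice, and otherwise one chooses a square root.

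Let $\widetilde B$ be the space of all equations with auxiliary parameters satisfying these conditions. If $N\leq5$, we also require $\alpha=1$ at $t=0$. The integers $e$ add up to at most $5$, and the conditions prescribe jets of $a,b,c$ of total lengths at most $5,7,10$. By Hermite interpolation, $\widetilde B$ is an affine space.

If $\deg r\leq4$ and $r$ vanishes to order $e$ at each marked point, then $x\mapsto x+r(t)$ acts on $\widetilde B$ and replaces $a$ by $a+3r$. We obtain a slice by restricting $a$ to a fixed complement, spanned by monomials, of the space of such $r$.

When $L_1=E_8$ there is only one marked point, and the substitutions
$$
(t,x,y)\mapsto \bigl(t/(1+\sigma t),\ x/(1+\sigma t)^4,\ y/(1+\sigma t)^6\bigr)
$$
also act. After we return to the slice, they add a nonzero constant multiple of $\sigma$ to $b_4$, $c_5$, $b_3$, $a_2$ or $a_1$, according as $R_0$ is $E_7$, $E_6$, $D_5$, $D_6$ or $A_m$. In this case we also set that coefficient equal to zero.

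Let $B$ be the resulting affine space. Give $t,x,y$ the weights $-h$, $2-2h$, $3-3h$. Then $\omega$ has weight $-1$, and $a_j,b_j,c_j$ have weights
$$
2+(j-2)h,\qquad 4+(j-4)h,\qquad 6+(j-6)h.
$$
The normalized parameter $\alpha$ has weight zero, and the coefficient removed when $L_1=E_8$ has weight $h$. Reading off the free parameters from Table \ref{tab:Tate}, we find that the coordinates of $B$ have exactly the weights in Theorem \ref{th:precise}. For $N\leq 5$, the weights $4$ and $6$ come from $b_4$ and $c_6$, Table \ref{tab:0} lists the parameters on the side of $t=0$, and Table \ref{tab:1} lists those on the side of $t=\infty$. For example, $L=D_5\oplus E_8$ gives
$$
y^2=x^3+x^2+(b_2t^2+\dots+b_8t^8)x+(c_4t^4+\dots+c_{12}t^{12}),
$$
where each subscript is the weight.

Let $B_1\subset B$ be the locus where \eqref{eq:W} has nonzero discriminant and is everywhere minimal. There it defines a K3 surface with rational double points. Let $B_0\subset B_1$ be the open set where the marked fibres have exactly the prescribed types.

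\begin{lemma}\label{lem:codim}
The set $B_0$ is nonempty, and $B-B_1$ has codimension at least two.
\end{lemma}
\begin{proof}
We may work in $\widetilde B$. Fix $a$ and the auxiliary parameters. At any given point we can still prescribe the first two unconstrained Taylor coefficients of $b$ and the first three of $c$. At a marked point, general values of all the parameters therefore give a fibre of the prescribed type.

At an unmarked point, non-minimality determines these five coefficients. As the point varies, this gives a locus of codimension at least four. For given $a$ and $b$, the discriminant vanishes identically for at most two polynomials $c$, which gives codimension at least three.

The equation is minimal at a marked point with $\alpha=1$. At the other marked points, non-minimality forces two independent parameters to vanish. In local notation these are $a_0,b_1$ for $A_1$, they are $\alpha,a_1$ for $A_3$, and they are $\alpha,\beta$ for $A_2$ and $D_4$.
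\end{proof}

\subsection{The period map}
The lattices $M$ and $R$ are orthogonal complements in $2U\oplus2E_8$. Let $\cH'$ be the union of the $v^\perp$ for the roots $(v,x)\in M'\oplus R'$ of $2U\oplus2E_8$ with $0<x^2<2$.

We use the Torelli theorem and the surjectivity of the period map (see \cite{Huy16}). A point $Z\in\cA$ determines an elliptic K3 surface with a section and a nonzero two-form. Its reducible fibres are given by the roots of $Z^\perp\cap(2U\oplus2E_8)$. The root system of $R$ is a union of components of this root system exactly when $Z\notin\cH'$. Thus $Y-\cH'$ classifies elliptic K3 surfaces with a section, a nonzero two-form, and distinct fibres labelled by the components of $R$.

Each such object occurs exactly once in $B_0$. Indeed, once $t$ is chosen, the two-form determines \eqref{eq:W} up to a translation of $x$, and the labellings and the slice fix that translation. If $N=6$, the three marked points determine $t$. If $N\leq5$, the substitution $(t,x,y)\mapsto(\mu t,\mu^2x,\mu^3y)$ preserves $\omega$ and divides the parameter $\alpha$ at $0$ by $\mu$, so our normalizations again determine $t$. We obtain a bijective period map $\pi:B_0\to Y-\cH'$, and it satisfies $\pi(\lambda\cdot s)=\lambda^{-1}\pi(s)$ for $\lambda\in\CC^\times$.

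\begin{lemma}\label{lem:immersion}
The map $\pi$ extends to an open immersion $B_1\to Y$.
\end{lemma}
\begin{proof}
Locally on $B_1$, the family has a simultaneous resolution after a finite base change \cite{Art74}. The labelled classes extend there as constant classes, and they remain supported in the fibres over their marked points. Hence $\pi$ extends holomorphically to $B_1$. By Lemma \ref{lem:codim} and Hartogs' theorem, holomorphic modular forms pull back to homogeneous polynomials. So $\pi$ is a birational morphism to a normal variety. By Zariski's main theorem it suffices to show that its fibres are countable.

The period determines the K3 surface with its two-form. This surface has countably many elliptic fibrations with section, each with finitely many singular fibres. It remains to check that a minimal equation can be put in a given local normal form by only finitely many translations modulo $t^e$.

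Every such translation $x_0$ satisfies $f(x_0)\equiv0\bmod t^{2e}$. Suppose that there are infinitely many. Then for some $x_0$ and some $m<e$, the congruence $f(x_0+t^mX)\equiv0\bmod t^{2e}$ has infinitely many solutions which are distinct modulo $t$. It therefore holds identically in $X$. The coefficient of $X^3$ gives $3m\geq2e\geq2m+2$, so $m=2$ and $e=3$. This means that the equation is not minimal.
\end{proof}

\subsection{The hyperplane arrangement}\label{subsec:arr}

\begin{lemma}\label{lem:arr}
The divisorial part of $Y-\pi(B_1)$ is $\cH_L$.
\end{lemma}
\begin{proof}
Identify the discriminant groups of $L_i$ and $R_i$. For a nonzero class, both $\delta_{L_i}$ and $\delta_{R_i}$ are at most $3/2$, and their sum is even. Hence
\begin{equation}\label{eq:delta}
\delta_{L_i}(\gamma_i)+\delta_{R_i}(\gamma_i)=2\qquad(\gamma_i\neq0).
\end{equation}
In the definition of $\cH'$ we may take $v$ primitive. Indeed, if $v$ is a proper multiple of $v_0\in M'$, then $v_0^2+\delta_R(v_0)$ is a positive even integer less than $1/2+3$, so $v_0$ also comes from a root. The components of $\cH'$ are therefore
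$$
H_\gamma=H(1-\delta_R(\gamma)/2,\gamma),\qquad 0<\delta_R(\gamma)<2.
$$
At a very general point of $H_\gamma$, the Dynkin diagram of $R$ acquires one new node. This node is joined to those components on which $\gamma$ is nonzero. If there are at least two such components, they lie in one fibre, so $\pi(B_1)$ misses $H_\gamma$.

Suppose that $\gamma$ is supported on one component. All enlargements $A_m\subset A_{m+1}$ and $D_m\subset D_{m+1}$ occur along hypersurfaces of $\widetilde B$, and hence on $B_1$ by Lemma \ref{lem:codim}. For $A_m$ we specialize the first unconstrained coefficient of $c$. For $D_4$ we take $\alpha=0$, $\beta=0$ or $\alpha=\beta$, for $D_5$ we take $\beta=0$, and for $D_6$ we take $b_3=0$. When $\alpha$ is not normalized, $\alpha=0$ also gives $A_3\subset D_4$.

The remaining enlargements concern the fibre at $0$ when $N\leq5$. They are missed, because $\alpha=1$ keeps this fibre in the series $I_k$, in the series $I_k^*$, or of type $IV^*$ or $III^*$, according to $R_0$.

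The missed classes $\gamma=(\gamma_0,\gamma_1)$ are thus of two kinds. If $\gamma_0$ and $\gamma_1$ are both nonzero, then $2-\delta_R(\gamma)=\delta_L(\gamma)-2$ by \eqref{eq:delta}, and we obtain $\cH_{L,1}$. Otherwise $\gamma_1=0$. These classes are listed in the last column of Table \ref{tab:0}, with the norms $2-\delta_{R_0}(\gamma_0)=\delta_{L_0}(\gamma_0)$. They give exactly $\cH_{L,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:precise}]
By Lemmas \ref{lem:codim}, \ref{lem:immersion} and \ref{lem:arr}, the normal varieties $B$ and $Y-\cH_L$ are equivariantly isomorphic outside subsets of codimension at least two. Hence $M_*^!(\Gamma,\cH_L)=\CC[B]$ as graded algebras.
\end{proof}

\section{Volumes of algebras of modular forms}\label{sec:volume}

In this section we bound the size of $M_*^!(\Gamma,\cH)$ from below. For a finitely generated positively graded domain $C$ of Krull dimension $m$, put
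$$
\vol C=\lim_{z\to1^-}(1-z)^m\sum_k(\dim C_k)z^k .
$$
A nonzero homogeneous ideal gives the same limit. Taking invariants under a faithful action of a finite group $G$ divides the volume by $|G|$. A free algebra has volume $1/\prod k_i\leq1$.

\subsection{Holomorphic forms}
Let $s_j=2\pi^{j/2}/\Gamma(j/2)$ be the area of the unit sphere in $\mathbb R^j$, and put $\kappa_n=\frac12s_2s_3\cdots s_n$. We have $s_j<12$ for $j\geq13$ and $s_j<1$ for $j\geq19$. We will use these upper bounds:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|ccccc}
n&11&12&13&14&15\\ \hline
\kappa_n<&1.08\cdot10^{13}&1.72\cdot10^{14}&2.04\cdot10^{15}&1.71\cdot10^{16}&9.8\cdot10^{16}
\end{array}
\]
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|cccc}
n&18&28&29&30\\ \hline
\kappa_n<&1.31\cdot10^{18}&6\cdot10^5&10^3&1
\end{array}
\]

\begin{lemma}\label{lem:HM}
If $M$ splits $U$, then $\vol M_*(\tO^+(M))\geq\Delta^{(n-1)/2}/\kappa_n$.
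\end{lemma}
\begin{proof}
By \cite[Proposition 1.2 and \S3.1]{GHS07a},
$$
\vol M_*(\tO^+(M))=\frac{2^n\,|\Orth(D_M)|\,\Delta^{(n+1)/2}}{\kappa_n\prod_p\alpha_p}.
$$
Here, for a Gram matrix $S$ of $M$, the number $2\alpha_p$ is the density at $S$ of the image of Haar measure under the map $g\mapsto g^tSg$ from $\mathrm{Mat}_n(\ZZ_p)$ to the symmetric matrices. The cosets of $\tO(M_p)$ in $\Orth(M_p)$ contribute equally to this density. It suffices to show that $\tO(M_p)$ contributes at most $2\,|2^n\Delta|_p^{-1}$.

Write $g=1+XS$ with $X$ integral. Then
$$
g^tSg-S=S\varphi(X)S,\qquad \varphi(X)=X+X^t+X^tSX .
$$
The linear maps $X\mapsto XS$ and $T\mapsto STS$ multiply measures by $|\Delta|_p^n$ and $|\Delta|_p^{n+1}$. The map $\varphi$ takes values in the even symmetric matrices, which have measure $|2|_p^n$. Its differential is $X_1\mapsto PX_1+(PX_1)^t$, where $P=1+X^tS$. Since $Pg=1+\varphi(X)S$, the differential is surjective wherever $\varphi(X)\equiv0\bmod p$.

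By Hensel's lemma, the contribution of $\tO(M_p)$ is therefore $|2^n\Delta|_p^{-1}p^{-n(n-1)/2}$ times the number of matrices $X$ over $\FF_p$ for which
\begin{equation}\label{eq:modp}
y^tXy+q(Xy)=0\quad\text{for all $y$},\qquad q(y)=y^tSy/2.
\end{equation}
Write $q\bmod p$ as the sum of a nondegenerate form $q_1$ of dimension $m$ and a zero form, and divide $X$ into blocks accordingly. Then $X_{11}$ solves \eqref{eq:modp} for $q_1$, the block $X_{12}$ is arbitrary, $X_{21}$ is determined, and $X_{22}$ is determined up to an alternating matrix. So we must show that there are at most $2p^{m(m-1)/2}$ solutions for $q_1$.

If the bilinear form of $q_1$ is nondegenerate, then $X\mapsto g$ identifies the solutions with $\Orth(q_1)$. The bound holds because $q_1$ is isotropic. Otherwise $p=2$ and $m$ is odd. Then $g\in\Orth(q_1)\cong\mathrm{Sp}_{m-1}(\FF_2)$ determines $X$ on a hyperplane. The remaining column satisfies $m-1$ linear equations, which are independent because $P$ is invertible. This leaves at most $2|\mathrm{Sp}_{m-1}(\FF_2)|\leq2\cdot2^{m(m-1)/2}$ solutions.
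\end{proof}

\subsection{Meromorphic Poincar\'e series}
The next lemma shows that an intersection of hyperplanes in $\cH$ contributes its own volume to $M_*^!(\Gamma,\cH)$. The series we use combine the classical Poincar\'e series with the sums $\sum(v,Z)^{-k}$ used by Looijenga \cite{Loo03}.

\begin{lemma}\label{lem:Poincare}
Let $\Gamma=\tO^+(M)$ and suppose that $M_*^!(\Gamma,\cH)$ is free. Let $v_1,\dots,v_r$ be polar vectors which form a basis of a positive definite subspace $V$, with $r\leq l-3$. Put $M_V=M\cap V^\perp$. Let $G$ be the finite group induced on $V$ by its stabilizer $\Gamma_1$ in $\Gamma$. Then
$$
\vol M_*(\tO^+(M_V))\leq|G|.
$$
\end{lemma}
\begin{proof}
The projection $M'\to M_V'$ is onto, so the kernel of $\Gamma_1\to G$ is $\Gamma_0=\tO^+(M_V)$. Let $\Sigma$ be the union of the $G$-orbits of the $v_i$. Let $C$ be the algebra generated by the functions $(v,\cdot)^{-1}$ with $v\in\Sigma$, each of degree one. Let $I\subset C$ be the ideal spanned by the monomials whose vectors span $V$.

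For such a monomial $f$ of degree $i$, a point $W\in\cA\cap V^\perp$ and an integer $k\geq2l$, put
$$
F(Z)=\sum_{g\in\Gamma}f(gZ)\,(gZ,\overline W)^{-k}.
$$
Without the factor $f$ this is the Poincar\'e series of the Bergman kernel. Such series converge absolutely and locally uniformly, and as $W$ varies they span the cusp forms of weight $k$ (see \cite{God58} and \cite[\S5]{BB66}). On a compact subset of $\cA$ we have $|(v,Z)|\geq1$ for all but finitely many $v\in\Gamma\Sigma$. Hence $F\in M_{i+k}^!(\Gamma,\cH)$.

Choose general points $Z_0\in\cA\cap V^\perp$ and $u\in V\otimes\CC$, and a curve $Z(\varepsilon)=Z_0+\varepsilon u+O(\varepsilon^2)$ in $\cA$. If $g\notin\Gamma_1$, then $g^{-1}v\notin V$ for some vector $v$ occurring in $f$. The corresponding term then has a pole of order less than $i$ in $\varepsilon$. By dominated convergence,
$$
\lim_{\varepsilon\to0}\varepsilon^iF(Z(\varepsilon))=\sum_{g\in\Gamma_1}f(gu)\,(gZ_0,\overline W)^{-k}.
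$$
The right side is the $G$-trace of the product of $f$ with a Poincar\'e series for $\Gamma_0$. These limits therefore span $(I_i\otimes S_k(\Gamma_0))^G$, where $S_k$ denotes cusp forms. Filtering by the order of the pole in $\varepsilon$, we get
$$
\dim M_j^!(\Gamma,\cH)\geq\sum_{i+k=j,\ k\geq2l}\dim(I_i\otimes S_k(\Gamma_0))^G.
$$
The spaces on the right form a nonzero ideal in $(C\otimes M_*(\Gamma_0))^G$, a domain of Krull dimension $l+1$. Since $C$ contains a polynomial ring on $r$ variables of degree one, we conclude that
\[
1\geq\vol M_*^!(\Gamma,\cH)\geq\vol M_*(\Gamma_0)/|G|.\qedhere
\]
\end{proof}

\section{Bounds on the dimension}\label{sec:bound}

In this section we prove Theorems \ref{MTH2}, \ref{MTH3} and \ref{MTH4}. Except in the proof of Theorem \ref{MTH4}, we assume that $\Gamma=\tO^+(M)$ and that $M_*^!(\Gamma,\cH)$ is free.

\subsection{Constraints on polar vectors}
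We construct sublattices of $M$ one prime at a time.

\begin{lemma}\label{lem:local}
Let $P$ be an even lattice of rank at least three which splits $U$. Let $K$ be a positive definite rational lattice which embeds in $P\otimes\mathbb R$. Given embeddings $\iota_p:K_p\to P_p'$ for all $p$, there is an embedding $K\to P'$ which is $\tO(P_p)$-equivalent to $\iota_p$ for every $p$.
\end{lemma}
\begin{proof}
The Hasse--Minkowski theorem gives an embedding $\iota:K\to P\otimes\QQ$. By Witt's theorem, $\iota=g_p\iota_p$ with $g_p\in\Orth(P\otimes\QQ_p)$, and we may take $g_p\in\Orth(P_p)$ for almost all $p$. The lattice with localizations $g_pP_p$ lies in the genus of $P$, so it is isometric to $P$. Transport $\iota$ by such an isometry, and correct it using the surjectivity of $\Orth(P)\to\Orth(D_P)$.
\end{proof}

Below, $e_i,f_i$ are isotropic basis vectors of copies of $U$, with $(e_i,f_i)=1$.

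\begin{lemma}\label{lem:Gram}
Suppose that $M$ splits $2U$ and that every $M_p$ splits $(r+1)U$, where $r\leq l-3$. Let $v$ be polar of norm $\nu$. Let $T$ be a positive definite $r\times r$ matrix with diagonal entries $\nu$ and all entries in $\nu+\ZZ$. Then there are vectors $v_1,\dots,v_r\in v+M$ with Gram matrix $T$, spanning a lattice $K$, such that
\begin{equation}\label{eq:test}
(\Delta\det T)^{(n-r-1)/2}\leq|G|\,\kappa_{n-r},
\end{equation}
where $G$ is the group of isometries of $K$ preserving $K\cap M$.
\end{lemma}
\begin{proof}
Write $M=U\oplus P$ and $P_p=rU\oplus Q_p$. Let $u\in Q_p'$ represent the class of $v$ at $p$. The matrix $(T_{ij}-u^2)$ is even over $\ZZ_p$, so it is the Gram matrix of suitable vectors $x_i\in e_i+\sum_j\ZZ_pf_j$. The vectors $u+x_i$ have Gram matrix $T$. Pairing them with the $f_j$ shows that they span a primitive sublattice of $P_p'$.

Lemma \ref{lem:local} now gives vectors $v_i\in P'$ in the class of $v$ which span a primitive sublattice $K$ of $M'$. They are polar by the Eichler criterion. The lattice $M\cap K^\perp$ splits $U$ and has discriminant $\Delta\det T$. Apply Lemmas \ref{lem:HM} and \ref{lem:Poincare}.
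\end{proof}

\begin{lemma}\label{lem:E8}
Suppose that $l\geq9$ and that $M$ splits $2U$. Let $E\cong(\ZZ/2)^j$ be a subgroup of $D_M$ whose elements have integral norm, with $0\leq j\leq4$. Suppose that $M_2$ splits $(8-j)U$, and that $M_p$ splits $4U$ for odd $p$. Then there is a polar vector with class in $E$ which is not a root of $M$.
\end{lemma}
\begin{proof}
For odd $p$ we have $E_8(2)\otimes\ZZ_p\cong4U$, which is a summand of $M_p$. At $2$ we have $E_8(2)\otimes\ZZ_2\cong4U(2)$. Write $M_2=jU\oplus(8-2j)U\oplus Q$, and lift a basis of $E$ to vectors $u_1,\dots,u_j\in Q'$. The vectors $2(u_i+e_i)$ and $f_i$ span a primitive copy of $jU(2)$ in $M_2$. Its saturation in $M_2'$ is spanned by the $u_i+e_i$ and the $f_i$. Embed the remaining $(4-j)U(2)$ diagonally in $(8-2j)U$.

By Lemma \ref{lem:local}, there is a primitive copy of $E_8(2)$ in $M$ whose saturation in $M'$ has image $E$ in $D_M$. This lattice has no roots, and $-1\in\tO(E_8(2))$. Apply Lemma \ref{lem:singular}.
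\end{proof}

\subsection{Proof of Theorem \ref{MTH2}}
The dimensions $3\leq l\leq13$ are realized by $L=A_1,\dots,A_{10},D_{11}$ \cite[Theorem 1.2]{WW21}. The dimensions $14$ and $15$ are realized by $A_4\oplus E_8$ and $D_5\oplus E_8$ in Theorem \ref{MTH1}. We now assume that $n=l+2\geq18$ and derive a contradiction.

\subsubsection{The discriminant is small}
Suppose that $\rho(M)>n-3$. Take a chain of even overlattices with prime indices, ending in a maximal one. The last member has $\rho\leq3$, and $\rho$ drops by at most two at each step. So some member $\widetilde M$ has $n-4\leq\rho(\widetilde M)\leq n-3$. It splits $U$ and has discriminant at least $2^{14}$. Its holomorphic modular forms lie in $M_*^!(\Gamma,\cH)$, and by Lemma \ref{lem:HM} they have volume greater than one. This is impossible.

Hence $M$ splits $U$, and Lemma \ref{lem:HM} gives $\Delta^{17/2}\leq\kappa_{18}$. Therefore
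\begin{equation}\label{eq:135}
\Delta\leq135.
\end{equation}
In particular $M$ splits $2U$. For odd $p$, the lattice $M_p$ splits $6U$, and it splits $7U$ if $\Delta<81$.

Let $a$ be the $2$-rank of $D_M$. Write $M_2=P\oplus Q(2)$, where $P$ is even unimodular of even rank $n-a$ and $Q$ is integral of rank $a$. Let $t$ be maximal such that $M_2$ splits $tU$. Over $\ZZ_2$, the lattice $P$ is a sum of copies of $U$ and at most one $A_2$. Moreover $A_2\oplus\latt{2\epsilon}\cong U\oplus\latt{-6\epsilon}$ for every unit $\epsilon$. Thus
\begin{equation}\label{eq:t}
t=\frac{n-a}2,\qquad\text{or}\qquad t=\frac{n-a}2-1\ \text{ and $Q$ is even}.
\end{equation}
If $Q$ is even, then $D_M$ has an even number of summands $\ZZ/2$. By \eqref{eq:135} and \eqref{eq:t} we have $t\geq5$, and $t\geq6$ if $\Delta<64$.

\subsubsection{Polar vectors are short}

\begin{lemma}\label{lem:short}
Let $v$ be a polar vector of norm $\nu$.
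\begin{enumerate}
\item The norm $\nu$ is not an integer greater than $3$.
\item If $\Delta\geq48$ and $\nu\in\frac13\ZZ$, then $\nu<2$.
\item If $32\leq\Delta<48$, $t\geq7$ and $v$ has order two in $D_M$, then $\nu\neq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we assume the contrary and violate \eqref{eq:test}, with $\Delta\det T\geq1024$ and $r\leq6$. Raising $n$ by one multiplies the left side by at least $32$ and the right side by less than $12$. It is therefore enough to check the smallest $n$.

For (1) and (2), write $\nu=m+\beta$ with $m\in\ZZ$ and $|\beta|\leq1/3$. Let $r\in\{4,5\}$, and let all off-diagonal entries of $T$ be $\beta$. Then $\det T=m^{r-1}(m+r\beta)$, which is at least $4^r$ in (1) and at least $2^r$ in (2).

The vector $\sum x_iv_i$ has norm $ms+\beta(\sum x_i)^2$, where $s=\sum x_i^2$ and $(\sum x_i)^2\leq s\min(s,5)$. Since $m\geq3$ when $\beta<0$, this norm exceeds $\nu$ for $s\geq2$. So $G$ permutes the $\pm v_i$, and $|G|\leq2^rr!$. We take $r=4$ if $\Delta\geq64$ and $r=5$ otherwise, and use
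$$
1024^{13/2}>384\,\kappa_{14},\qquad 1536^{6}>3840\,\kappa_{13},\qquad 1024^{7}>3840\,\kappa_{15}.
$$
The last inequality covers the case $\Delta=1$, in which $n\geq20$.

For (3), take $r=6$ and let $T$ be the Cartan matrix of $4A_1\oplus A_2$, of determinant $48$. The roots of $K$ outside $M$ are the $\pm v_i$, so $|G|\leq384\cdot4=1536$. We also have $\Delta\det T\geq1536$, and $1536^{11/2}>3.3\cdot10^{17}>1536\,\kappa_{12}$.
\end{proof}

\begin{lemma}\label{lem:K12}
Suppose that $t\geq6$.
\begin{enumerate}
\item We have $\Delta\not\equiv1\bmod3$.
\item If $\Delta=60$, then there is a polar vector of norm $4/3$ and of order three in $D_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Coxeter--Todd lattice $K_{12}$ lies in the genus of $6A_2$. It has minimum $4$, its dual has minimum $4/3$, and its Eisenstein structure gives an element of order three in $\tO(K_{12})$ (see \cite[Chapter 4, \S9]{CS99}). For $p\neq3$ we have $K_{12}\otimes\ZZ_p\cong6U$, which is a summand of $M_p$. At $3$ it is $6\latt2\oplus6\latt6$. Note that any $\ZZ_3$-lattice of rank $k$ embeds primitively in $kU$.

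If $\Delta\equiv1\bmod3$, then $M_3$ is unimodular of square determinant and rank at least $18$. So it splits $6\latt2\oplus6U$. By Lemma \ref{lem:local}, $M$ contains a copy of $K_{12}$ which is primitive in $M'$. Lemma \ref{lem:singular} then contradicts Lemma \ref{lem:short}(1).

If $\Delta=60$, then $M_3$ splits $6\latt2\oplus5U\oplus\latt{3\epsilon}$ for some unit $\epsilon$. The lattice $6\latt6$ also splits $\latt{3\epsilon}$. Hence $K_{12}$ embeds primitively in $M$, and $K_{12}'$ contains a polar vector. Its norm lies in $\frac23\ZZ$ and is at least $4/3$. By Lemma \ref{lem:short}(2) it equals $4/3$. The order is three because $3K_{12}'\subset K_{12}$.
\end{proof}

\subsubsection{Reduction to three lattices}
Put $j=\max(0,8-t)\leq3$. We distinguish two cases.

\textbf{Case I.} Suppose that $D_M$ contains a subgroup $(\ZZ/2)^j$ whose elements have even norm. By Lemma \ref{lem:E8} and Lemma \ref{lem:short}(1), there is a polar vector of norm $2$ whose class $\gamma$ has order two. Hence $j\geq1$, so $t\leq7$, and $a\geq2$ by \eqref{eq:t}. Lemma \ref{lem:short}(2) gives $\Delta<48$, and Lemma \ref{lem:K12} gives $\Delta\neq16$.

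Suppose that $\Delta=32$. Then $t=6$ by Lemma \ref{lem:short}(3). By \eqref{eq:t}, $Q$ is even and $a\geq4$. But then $D_M$ has three or five summands $\ZZ/2$, which is impossible.

So $16\nmid\Delta$ and $a\leq3$. Now \eqref{eq:t} forces $t=7$ and $n-a=16$, with $Q$ even. It follows that $a=2$, $n=18$ and that $Q$ is unimodular. Since $\gamma$ has even norm, $Q\cong U$. Thus $M_2\cong7U\oplus A_2\oplus U(2)$, and $\Delta\equiv12\bmod32$. Lemma \ref{lem:short}(3) excludes $44$, which leaves $\Delta=12$.

\textbf{Case II.} Suppose that there is no such subgroup. The elements of $D_M[2]$ of integral norm form an $\FF_2$-space, on which the norm modulo $2$ is a quadratic form. Its dimension is $a$ if $Q$ is even and $a-1$ otherwise. A quadratic space over $\FF_2$ of dimension at least $2j$ has a totally singular subspace of dimension $j$, unless it is nondegenerate and nonsplit of dimension exactly $2j$.

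The first alternative in \eqref{eq:t} gives $2j\leq a-2$, and the second gives $2j=a+18-n$. So the second alternative holds, $n=18$, and $Q$ is even, unimodular and nonsplit. That is,
$$
M_2\cong(8-a/2)U\oplus A_2\oplus(a/2-1)U(2)\oplus A_2(2).
$$
Taking determinants gives $\Delta/2^a\equiv7\bmod8$. By \eqref{eq:135}, $\Delta$ is $28$, $60$, $92$, $112$ or $124$, and $t\geq6$. Lemma \ref{lem:K12} leaves $60$ and $92$. In both cases the $2$-part of $D_M$ is the discriminant form of $D_4$.

\subsubsection{The three remaining lattices}
In all three cases $l=16$, so $2w\geq66$ by \eqref{eq:w}. We apply Lemma \ref{lem:pullback} with lattices $R$ of rank $10$. We use the usual coordinates for $E_8$, and we fix a root $\theta$ of $D_4$.

\textbf{Discriminant 92.} Let $R$ be the orthogonal complement in $D_4\oplus E_8$ of the vectors
$$
\bigl(0;(2,0^7)\bigr),\qquad\bigl(\theta;\tfrac12(1,-3,1^6)\bigr).
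$$
They span a lattice of determinant $23$. The forms $D_R$ and $D_M(-1)$ have the same order, the same $2$-part and the same signature modulo $8$, so they are isometric by Milgram's formula. The root system of $R$ is $3A_1\oplus A_5$, with $36$ roots. Hence $2w\leq60$, a contradiction.

\textbf{Discriminant 60.} By Lemma \ref{lem:K12}, a class $\xi$ of order three contains polar vectors of norm $4/3$. This determines the $3$-part of $D_M$, and Milgram's formula determines the $5$-part. By Lemma \ref{lem:E8} with $j=1$ and Lemma \ref{lem:short}(2), each of the three classes $\gamma_i$ of order two contains polar vectors of norm $1$. All norms in $M'$ lie in $\frac1{15}\ZZ$, so vectors of norm $1$ are primitive. Thus $d(1,\gamma_i)=0$.

Take $R=A_2\oplus A_4\oplus D_4$, which has $50$ roots. Lemma \ref{lem:pullback} reads
$$
74=2w+6\,d(4/3,\xi)+8\sum_id(1,\gamma_i)+\cdots.
$$
After we combine $\gamma$ with $-\gamma$, each omitted term has coefficient at least $10$. Since $2w\geq66$, these terms vanish. They include the $d(1/3,\xi+\gamma_i)$. A vector of norm $4/3$ in $\xi$ is either primitive, and then polar, or twice a vector of norm $1/3$ in some class $-\xi+\gamma_i$. Therefore $d(4/3,\xi)=0$ and $2w=74$.

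Now let $R$ be the orthogonal complement in $D_4\oplus E_8$ of
$$
x=\bigl(0;(1,-1,0^6)\bigr),\qquad y=\bigl(\theta;(2,1,1,0^5)\bigr).
$$
These vectors span a lattice of determinant $15$, whose dual contains the vector $(x+y)/3$ of norm $4/3$. So again $D_R\cong D_M(-1)$. The root system of $R$ is $3A_1\oplus D_5$, with $46$ roots. Hence $2w\leq70$, a contradiction.

\textbf{Discriminant 12.} By Milgram's formula, $M\cong2U\oplus D_8\oplus E_6$. All norms in $M'$ lie in $\frac13\ZZ$, so vectors of norm $2$ are primitive. Thus $d(2,\gamma)=0$ for the class $\gamma$ of Case I. Let $\xi$ be a class of order three, and put $d_0=d(4/3,\xi)$ and $d_1=d(4/3,\xi+\gamma)$.

We apply Lemma \ref{lem:pullback} to $\widetilde M=M\cup\gamma$ with $R=E_8\oplus A_2$, and to $\widetilde M=M$ with $R=D_8\oplus A_2$. This gives
$$
270=2w+6d_0+6d_1,\qquad 142\geq2w+6d_0 .
$$
Next choose roots $\theta_1\in E_8$ and $\theta_2\in A_2$, and put
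$$
R=\{x\in E_8\oplus A_2:\ (x,\theta_1+\theta_2)\in2\ZZ\}.
$$
This lattice has $130$ roots and the same discriminant form as $D_8\oplus A_2$. Of the six minimal vectors of $A_2'$, two have order three in $D_R$. The other four have order six, and their $2$-part is the class $(E_8\oplus A_2)-R$, which has even norm. We match that class with $\gamma$ and obtain
$$
154\geq2w+2d_0+4d_1 .
$$
Adding the two inequalities with coefficients $\frac12$ and $\frac32$ gives $302\geq4w+6d_0+6d_1=270+2w$. This contradicts $2w\geq66$ and completes the proof of Theorem \ref{MTH2}.\qed

\subsection{The \texorpdfstring{$D_m$}{Dm}-tower and general groups}

\begin{proof}[Proof of Theorem \ref{MTH3}]
By \cite[Theorem 1.2]{WW21} and Theorems \ref{MTH1} and \ref{MTH2}, it remains to exclude $M=2U\oplus D_{12}\cong2U\oplus E_8\oplus D_4$. Here $n=16$, $\Delta=4$, and every $M_p$ splits $6U$. The three nonzero classes $\gamma_i$ have odd norm. Lemma \ref{lem:E8} with $E=D_M$ therefore gives a polar vector of integral norm $\nu\neq2$.

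We use \eqref{eq:test} with $r=5$. If $\nu\geq4$, the diagonal matrix $T$ violates it, since $4096^5>3840\,\kappa_{11}$. If $\nu=3$, let $T$ be the sum of the identity matrix and the Cartan matrix of $A_5$. Then $\det T=144$ and the minimal vectors are the $\pm v_i$, so $|G|\leq4$. This is excluded by $576^5>4\kappa_{11}$.

So $\nu=1$, and $d(1,\gamma_i)=0$ for some $i$. We can glue $R=D_{12}$ to $M$ so that its vector class matches any chosen $\gamma_i$. Lemma \ref{lem:pullback} then gives $288=2w+24\,d(1,\gamma_i)$ for each $i$. Hence all three divisors $H(1/2,\gamma_i)$ lie in $\cH$. The squared quotient of two of these quasi pullbacks is a nonconstant form of weight zero with poles on $\cH$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH4}]
Suppose that $n\geq28$. An integral lattice $P$ can be replaced by $P+(p^{-1}P\cap pP')$ or by $(P'\cap p^{-1}P)(p)$ without shrinking its orthogonal group. These are Watson's transformations. The first makes the exponent of $D_P$ squarefree after finitely many steps, and the second then makes each $p$-rank at most $n/2$. Passing to the even sublattice, we may assume that $\rho=\rho(M)\leq n/2+2$. In particular $M$ splits $U$.

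Write $D_M$ as a sum of $\rho$ cyclic groups of decreasing orders. Once an isometry of $D_M$ is known on the first $i$ generators, their inner products with the next generator leave at most $\Delta^{1-i/\rho}$ choices for its image. Hence $|\Orth(D_M)|\leq\Delta^{(\rho+1)/2}$. Since $M_*(\Orth^+(M))\subset M_*^!(\Gamma,\cH)$, Lemma \ref{lem:HM} gives
$$
\Delta^{(n-\rho-2)/2}\leq\kappa_n .
$$
This is impossible for $n\geq30$. For $n=29$ we have $\rho\geq1$ and $\Delta\geq2^\rho$, so the left side is at least $2^{13}>\kappa_{29}$. For $n=28$ we have $\Delta\neq2$, so the left side is at least $3^{25/2}>\kappa_{28}$ unless $\Delta=1$. Finally, if $M=II_{26,2}$, then $\Phi_{12}$ vanishes on every mirror of $\Gamma$. This gives $w\leq12$, which contradicts \eqref{eq:w}.
\end{proof}

\end{document}
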